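\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\G}{\Gamma}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Diff}{Diff}

\title[Bounded solutions of degenerate hyperbolic equations]{Bounded conormal solutions of semilinear degenerate hyperbolic equations of arbitrary order}
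\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a product of operators $\p_t^2-t^{m_j}A_j(t,x,\p_x)$, with $A_j$ elliptic, and of at most one factor $\p_t$. Assume that $L$ is strictly hyperbolic for small $t>0$. We prove that $Lu=f(t,x,u)$ has a unique bounded local solution whenever the Cauchy data are bounded and conormal to a submanifold $Y$ of any codimension. No growth condition is imposed on $f$. The solution is conormal to the characteristic cusps issuing from $Y$, and its derivatives obey scale-invariant bounds down to $t=0$. Ruan, Witt and Yin treated two operators of orders three and four, with $Y$ a hyperplane or a point. For a point they assumed polynomial growth of $f$ and left boundedness open. We also show that boundedness can fail if a factor is repeated.
\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem
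\begin{equation}\label{1-1}
\left\{\enspace
\begin{aligned}
&Lu\equiv L_q\cdots L_1u=f(t,x,u),\quad (t,x)\in(0,T)\times\R^n,\\
&\p_t^ku(0,x)=\vp_k(x),\quad 0\le k<N,
\end{aligned}\right.
\end{equation}
where $N$ is the order of $L$. The function $f$ is real, smooth, and zero for $x$ outside a compact set. Each factor is either $\p_t$ or
\[
L_j=\p_t^2-t^{m_j}A_j(t,x,\p_x),\qquad m_j\in\{1,2,\dots\}.
\]
Here $A_j$ is a real second-order operator whose coefficients are bounded with all derivatives. Its second-order coefficients define a uniformly positive definite quadratic form $g_j(t,x,\xi)$. Let $J\ne\emptyset$ be the set of indices of the second-order factors, and let $Y\subset\R^n$ be a closed smooth submanifold of codimension $d$, $1\le d\le n$. We make two assumptions.

\smallskip
\noindent\textbf{(H)} At most one factor is $\p_t$. If $i\neq j$ and $m_i=m_j$, then $g_i(0,x,\xi)\ne g_j(0,x,\xi)$ for all $x$ and all $\xi\ne0$.

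\smallskip
\noindent\textbf{(A)} The $\vp_k$ are real and compactly supported, and $Z_1\cdots Z_s\vp_k\in L^\infty(\R^n)$ for all $s\ge0$ and all smooth vector fields $Z_i$ tangent to $Y$.

\smallskip
For $j\in J$, let $\G_j$ be the union of the projections to $(t,x)$-space of those Hamilton curves of $t^{m_j/2}g_j^{1/2}$ which start at $t=0$ on $N^*Y\setminus0$. If $A_j=\Delta$, then $\G_j$ is locally the cusp $\dist(x,Y)=\frac2{m_j+2}t^{(m_j+2)/2}$. Let $\G$ be the union of the $\G_j$, together with $[0,T]\times Y$ if one factor is $\p_t$. Write $\G(t)$ for its section at time $t$.

\begin{theorem}\label{thm1}
Assume \textup{(H)} and \textup{(A)}. There is $T>0$ with the following properties.

\textup{(i)} Problem \eqref{1-1} has a unique solution $u\in L^\infty((0,T)\times\R^n)$.

\textup{(ii)} The solution is $C^\infty$ in $([0,T]\times\R^n)\setminus\G$, and there
\[
|\p_x^\alpha u(t,x)|\le C_\alpha\dist(x,\G(t))^{-|\alpha|}\quad\text{for all }\alpha,
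\]
with $C_\alpha$ independent of $t$.

\textup{(iii)} For $t>0$ and near the support of $u$, the pieces of $\G$ are disjoint submanifolds. One has $Z_1\cdots Z_su\in L^\infty_{\rm loc}((0,T]\times\R^n)$ for all smooth vector fields $Z_i$ tangent to them.
\end{theorem}

The next result shows that the separation of the factors cannot be dropped, and that first-order terms of the critical Levi size $t^{m/2-1}\p_x$ cannot be allowed in general.

\begin{theorem}\label{thm2}
Let $L=(\p_t^2-t\Delta)^2$ or $L=\p_t^2-t^2\Delta-5\p_1$, and let $f=0$. There are data satisfying \textup{(A)} with $Y=\{x_1=0\}$ for which \eqref{1-1} has no bounded solution for any $T>0$.
\end{theorem}

\begin{remark}
The closest earlier work is by Ruan, Witt and Yin \cite{RWY2}. They consider $\p_t(\p_t^2-t^m\Delta)$ and $(\p_t^2-t^{m_1}\Delta)(\p_t^2-t^{m_2}\Delta)$ with $m_1\ne m_2$. Their data either jump across a hyperplane or have the form $g(x,x/|x|)$. Both kinds satisfy (A). For the second kind, \cite[Theorem 1.2]{RWY2} requires polynomial growth of $f$ and gives a solution which is only locally bounded in $t>0$, with a bound $C(1+|\ln t|^2)$. Boundedness up to $t=0$ is raised there as a difficulty (Remark 1.8 of the arXiv version). Theorem \ref{thm1} proves it and removes the growth condition. It also allows any order, variable coefficients, and curved $Y$ of any codimension.

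After $f$ is cut off outside the range of $u$, Lemma \ref{lem-dual} identifies our solution with theirs. Their Sobolev regularity statements therefore apply to it as well.
\end{remark}

\begin{remark}
The exponent in (ii) is optimal, as data homogeneous of degree zero show at $t=0$. We do not treat factors containing mixed derivatives $t^l\p_t\p_{x_i}$, or first-order factors with a drift. Such operators are mentioned in \cite[Remark 1.4]{RWY2}.
\end{remark}

For strictly hyperbolic semilinear equations, conormal regularity goes back to Bony \cite{Bo} and Melrose and Ritter \cite{MR}. M\'etivier \cite{Me} constructed bounded solutions with data discontinuous across a hypersurface. Beals \cite{Be} studied conormality at the cusp of the Tricomi operator for data in $H^s$, $s>n/2$. Dreher and Reissig \cite{DR} studied mild singularities of weakly hyperbolic equations. Second-order generalized Tricomi equations with discontinuous $\p_tu(0)$ were treated in \cite{RWY1}. The later papers \cite{RWY3,RWY4} concern mixed type domains and minimal Sobolev regularity for the second-order equation.

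Let us describe the proof. Cusps with different $m_j$ have different scaling fields, so no single one commutes well with all the factors. We therefore work in two stages.

First we solve \eqref{1-1} to infinite order at $t=0$, in an algebra $\cC$ of bounded functions that are uniformly conormal to all the cusps. The linear step uses oscillatory integrals and the division of phase space into two zones, a method known from \cite{Yo,Ya}. The new point is an estimate showing that the solution operator of $L$ maps $t^a\cC$ into $t^{a+1}\cC$ on compactly supported functions. The Cauchy data need a separate argument, because the traces of $L_j\cdots L_1u$ need not be functions. For example, $\p_t(\p_t^2-t\Delta)u|_{t=0}=\vp_3-\Delta\vp_0$.

Then we remove the error, which is flat at $t=0$, as is customary for Fuchsian equations. Powers of $t$ may now be lost freely, and the cusps can be handled one at a time. Here we use the commutator method and the Gagliardo--Nirenberg inequalities as in \cite{Bo,MR,Me}.

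Section \ref{sec2} constructs the solution operators of the factors. Section \ref{sec3} introduces the conormal spaces and proves the estimates for flat functions. Section \ref{sec4} solves the localized problem. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec5} and \ref{sec6}.

\section{Preliminaries}\label{sec2}

Throughout, $T\le1$ is small, and $\chi\in C_0^\infty(-2,2)$ is an even cutoff equal to $1$ on $[-1,1]$. Let $o_j\in\{1,2\}$ be the order of $L_j$. For $j\in J$ put
\[
l_j=m_j/2,\qquad r_j(t)=t^{l_j+1}/(l_j+1).
\]
Solutions are distributional. Since $t=0$ is noncharacteristic, they are of class $C^{N-1}$ in $t$ with values in $\mathcal D'$, so the Cauchy data make sense. We write $K_jF$ for the solution of $L_jv=F$ with zero data, and $K=K_1\cdots K_q$.

\subsection{Energy estimates}

\begin{lemma}\label{lem-dual}
There is $c>0$ with the following property. Let $P=L$ or $P=L_j$, and put $B_t=\{|x-x_0|<R-ct\}$. If $Pv=F$ in the cone $\{x\in B_t\}$ and $v$ has zero data on $B_0$, then
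\[
\|v(t)\|_{L^2(B_t)}\le C\int_0^t\|F(s)\|_{L^2(B_s)}\,ds.
\]
\end{lemma}

\begin{proof}
For $j\in J$, solve $L_j^*\psi=G$ backwards from $t=T$, where $G$ is smooth and compactly supported in $x$. The equation is strictly hyperbolic for $t>0$. Since $t^{m_j}$ increases, the energy
\[
E=\int\big(|\psi_t|^2+t^{m_j}g_j(t,x,\nabla\psi)+|\psi|^2\big)dx
\]
satisfies $E'\ge-CE-C\|G\|_{L^2}E^{1/2}$. The same argument applies to the sum of the energies of the $\p_x^\alpha\psi$, $|\alpha|\le k$. Thus $\psi$ is smooth up to $t=0$, propagates with bounded speed, and satisfies $\|\psi(s)\|_{L^2}\le C\int_s^T\|G\|_{L^2}dt$. These facts are trivial for $\p_t$, and they pass to $L^*$ by composition. For a test function $G$ in the cone and $P^*\psi=G$ we have $\langle v,G\rangle=\langle F,\psi\rangle$, which gives the assertion.
\end{proof}

For $j\in J$ let $D=(t\p_t,r_j\p_x)$. Let $\cB_j$ be the algebra of functions whose iterated $D$-derivatives are bounded. Let $\Diff_j^k$ be the operators of order at most $k$ in $D$ with coefficients in $\cB_j$. Then $t^2L_j\in\Diff_j^2$.

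\begin{lemma}\label{lem-energy}
Let $B$ be a square matrix over $\Diff_j^1$. For all large $M$, and all smooth $U$ which vanish near $t=0$ and have compact support in $x$,
\[
\|t^{-M}U\|+\|t^{-M}DU\|\le C\|t^{-M}(t^2L_j-B)U\|
\]
in $L^2((0,T)\times\R^n)$.
\end{lemma}

\begin{proof}
The energy $E=\int(|t\p_tU|^2+t^{m_j+2}g_j(t,x,\nabla U)+|U|^2)dx$ satisfies $tE'\le CE+C\|(t^2L_j-B)U(t)\|_{L^2}^2$. Multiply by $t^{-2M}$ and integrate.
\end{proof}

Let $\cN$ be the space of smooth functions all of whose derivatives are $O(t^\infty)$, uniformly in $x$. Apply Lemma \ref{lem-energy} to $(D^\alpha v)_{|\alpha|\le k}$, after cutting off the source near $t=0$ and localizing by finite propagation speed. This shows that $K_j\cN\subset\cN$.

\subsection{Phases and amplitudes}

Until the end of Section \ref{sec4} we work in a local model:
\begin{equation}\label{local}
x=(y,z)\in\R^{n-d}\times\R^d,\qquad Y=\{z=0\},\qquad \text{(H) holds uniformly in }x.
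\end{equation}
For $j\in J$ and $\zeta\in\R^d\setminus0$ solve
\[
\p_t\Phi_j^\pm=\pm t^{l_j}g_j(t,x,\nabla_x\Phi_j^\pm)^{1/2},\qquad\Phi_j^\pm|_{t=0}=z\cdot\zeta.
\]
In the variable $\sqrt t$ this equation has smooth coefficients. Hence, for small $T$,
\begin{equation}\label{phase}
\Phi_j^\pm=z\cdot\zeta\pm r_j(t)\big(h_j(x,\zeta)+te_j^\pm(t,x,\zeta)\big),\qquad h_j=g_j(0,x,(0,\zeta))^{1/2}.
\end{equation}
Here $e_j^\pm$ is homogeneous of degree one in $\zeta$, and on $|\zeta|=1$ it is bounded with all derivatives along $t\p_t,\p_x,\p_\zeta$. Also $\Phi_j^+(t,x,\zeta)=-\Phi_j^-(t,x,-\zeta)$. We modify $h_j$ and $e_j^\pm$ in $|\zeta|<1$ so that they are smooth and $h_j\asymp\lambda$, where
\[
\lambda=(1+|\zeta|^2)^{1/2}.
\]
Put $\theta_j=r_j\lambda$. For small $T$, $\theta_j\ge1$ implies $|\zeta|\ge1$. The index $0$ refers to the trivial phase: $\Phi_0^\pm=z\cdot\zeta$ and $r_0=\theta_0=0$. Let $r_\flat=0$ if $L$ has a factor $\p_t$, and $r_\flat=\min_{j\in J}r_j$ otherwise. Put $\theta_\flat=r_\flat\lambda$.

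A \emph{weight} is a finite product $w(t,\lambda)$ of a positive constant and real powers of $t$, $\lambda$ and the $1+\theta_j$. Its \emph{index} is $\ind w=\inf t\p_t\log w$. Let $S(w)$ consist of the amplitudes $b(t,x,\zeta)$ with
\[
|(t\p_t)^k\p_x^\alpha\p_\zeta^{\alpha'}b|\le C\,w\,\lambda^{-d-|\alpha'|}\quad\text{for all }k,\alpha,\alpha'.
\]
For $i\in J\cup\{0\}$ let $I_i(w)$ be the space of distributions
\[
\sum_\pm\int_{\R^d}e^{i\Phi_i^\pm}b_\pm\,d\zeta,\qquad b_\pm\in S(w).
\]
For $i=0$ we require in addition that the amplitudes be supported in $\theta_\flat\le2$. Finally, set
\[
\kappa=\frac{d-1}2,\qquad\cJ(w)=\cN+I_0(w)+\sum_{j\in J}I_j\big((1+\theta_j)^\kappa w\big).
\]

We use two standard devices. First, let $\theta=\max(\theta_i,\theta_j)$. If $b$ decreases rapidly in $\theta$, then so does $e^{i(\Phi_i^\pm-\Phi_j^\pm)}b$, so the phase of such a term can be changed. Second, a series whose terms gain increasing powers of a small quantity $\eta$ has an asymptotic sum. It is obtained by inserting factors $\chi(\eta/\ve_\nu)$ with $\ve_\nu\to0$ sufficiently fast.

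\subsection{Solution operators of the factors}

The \emph{resonant index} $j'$ of $L_j$ is $j$ if $j\in J$, and $0$ if $L_j=\p_t$.

\begin{lemma}\label{lem-ell}
Let $i\ne j'$, $\theta=\max(\theta_i,\theta_{j'})$ and $F\in I_i(w)$. There is $v\in I_i(t^{o_j}(1+\theta)^{-o_j}w)$ such that $L_jv-F\in I_{j'}((1+\theta)^{-M}w)$ for every $M$.
\end{lemma}

\begin{proof}
Write $e^{-i\Phi_i^\pm}t^{o_j}L_je^{i\Phi_i^\pm}=P+R$, where $P$ is multiplication by the principal symbol of $t^{o_j}L_j$ at $d\Phi_i^\pm$. By \eqref{phase}, $R$ maps $S(w)$ to $S((1+\theta)^{o_j-1}w)$.

If $L_j=\p_t$, then $|P|=|t\p_t\Phi_i^\pm|$. If $j\in J$, then $P=t^{m_j+2}g_j-t^{m_i+2}g_i$, evaluated at $(t,x,\nabla_x\Phi_i^\pm)$; the second term is absent for $i=0$. By (H), in all cases $|P|\asymp\theta^{o_j}$ on $\theta\ge1$, if $T$ is small.

For an amplitude $b$ of $F$, put $b_0=(1-\chi(\theta))P^{-1}t^{o_j}b$ and $b_{\nu+1}=-P^{-1}Rb_\nu$. Sum asymptotically in $1/\theta$. Supports do not increase. The error decreases rapidly in $\theta$, so we can change its phase.
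\end{proof}

\begin{lemma}\label{lem-hyp}
Let $j\in J$ and $w=(1+\theta_j)^{-c}w_1$, where
\begin{equation}\label{wcond}
c\ge0,\qquad\ind w_1>1,\qquad\ind(\theta_j^{-c}w_1)>-l_j/2.
\end{equation}
Then $K_j$ maps $I_j(t^{-2}(1+\theta_j)w)$ into $I_j(w)+\cN$.
\end{lemma}

\begin{proof}
We drop the subscript $j$, except on $L_j$. By symmetry, let $t^2$ times the source have phase $\Phi^+$ and amplitude $F\in S((1+\theta)w)$.

\emph{Step 1: the model operator.} Put $\sigma=r(t)h(x,\zeta)\asymp\theta$ and $\cM=t^2\p_t^2+(l+1)^2\sigma^2$. Then
\[
\cM^\pm:=e^{\mp i\sigma}\cM e^{\pm i\sigma}=t^2\p_t^2\pm2i(l+1)\sigma(t\p_t+l/2).
\]
For $|\zeta|\ge1$, the eikonal equation and \eqref{phase} give
\begin{equation}\label{conj}
L^\pm:=e^{-i\Phi^\pm}t^2L_je^{i\Phi^\pm}=t^2L_j+2i(t\p_t\Phi^\pm)\,(t\p_t+l/2+tX^\pm).
\end{equation}
Here $t\p_t\Phi^\pm=\pm(l+1)\sigma(1+O(t))$, and $X^\pm$ is a real vector field in $x$ plus a function. Its coefficients are bounded with all derivatives along $t\p_t,\p_x,\lambda\p_\zeta$. Thus
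\begin{equation}\label{pert}
L^\pm-\cM^\pm:S(w)\to S(t(1+\theta)w).
\end{equation}
This also holds for $|\zeta|\le1$, where all coefficients of the difference are $O(r)$.

\emph{Step 2: solution of the model equation.} Extend $F$ to $t>0$, in the same class and vanishing for $t\ge2T$. Let $v=o(t)$ solve $\cM v=e^{i\sigma}F$. We claim that
\begin{equation}\label{model}
v=e^{i\sigma}b_++e^{-i\sigma}b_-,\qquad b_\pm\in S(w),\qquad\cM^-b_-=0\ \text{ for }\sigma\ge2.
\end{equation}
Use $(\sigma,x,\zeta)$ as variables, and let $\nu=1/(m+2)$. Then
\[
\cM=(l+1)^2\big((\sigma\p_\sigma)^2-2\nu\,\sigma\p_\sigma+\sigma^2\big)
\]
does not involve $x$ or $\zeta$. So derivatives in these parameters are estimated like the functions themselves.

Near $\sigma=0$ there are homogeneous solutions of sizes $1$ and $\sigma^{2\nu}$, and $\sigma^{2\nu}$ is proportional to $t$. Since $\ind w_1>1$, variation of constants gives the $S(w)$ estimates for $v$ in $\sigma\le2$.

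For $\sigma\ge1$ use the homogeneous solutions $y_\pm=\sigma^\nu H_\nu^{(1,2)}(\sigma)=e^{\pm i\sigma}c_\pm(\sigma)$. By Hankel's expansion \cite[\S7.2]{Wa}, the $c_\pm$ are symbols of order $\nu-\frac12$. Note that $\sigma^{\nu-1/2}$ is proportional to $t^{-l/2}$. A particular solution is a constant multiple of
\[
y_+(\sigma)\int_1^\sigma c_-F\,s^{-2\nu-1}ds+y_-(\sigma)\int_\sigma^\infty e^{2is}c_+F\,s^{-2\nu-1}ds.
\]
The first term is $e^{i\sigma}$ times an element of $S(w)$, by the last condition in \eqref{wcond}. The second is $e^{i\sigma}c_-(\sigma)\int_0^\infty e^{2is}G(\sigma+s)\,ds$, where $G=c_+F\sigma^{-2\nu-1}$. Repeated integration by parts in $s$ shows that it is $e^{i\sigma}$ times an element of $S(w/\theta)$.

The solution $v$ differs from this particular solution by $C_+y_++C_-y_-$. The coefficients $C_\pm(x,\zeta)$ are determined at $\sigma=1$. The last condition in \eqref{wcond} therefore gives $C_\pm c_\pm\in S(w)$ in $\sigma\ge1$. Taking $b_-=(1-\chi(\sigma))C_-c_-$ proves \eqref{model}.

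\emph{Step 3: correction and iteration.} By \eqref{model},
\begin{multline*}
t^2L_j\sum_\pm e^{i\Phi^\pm}b_\pm-e^{i\Phi^+}F\\
=\sum_\pm e^{i\Phi^\pm}(L^\pm-\cM^\pm)b_\pm+e^{i\Phi^+}\big(e^{i(\Phi^--\Phi^+)}-e^{-2i\sigma}\big)\cM^-b_-.
\end{multline*}
The last bracket is $O(t)$ in $\sigma\le2$. By \eqref{pert}, the right side equals $\sum e^{i\Phi^\pm}F'_\pm$ with $F'_\pm\in S(t(1+\theta)w)$. Now solve the transport equations
\[
2i(t\p_t\Phi^\pm)(t\p_t+l/2+tX^\pm)b'_\pm=-(1-\chi(\theta))F'_\pm,\qquad b'_\pm=0\ \text{ for }\theta\le1.
\]
Integration along characteristics, with integrating factor $t^{l/2}$, and \eqref{wcond} give $b'_\pm\in S(tw)$. By \eqref{conj}, the amplitudes $b_\pm+b'_\pm$ leave the error amplitudes
\[
\chi(\theta)F'_\pm+t^2L_jb'_\pm\in S(tw).
\]
Put $\eta=t/\lambda$ and $\ve=1/(l+2)$. Then $t\le C\eta^\ve(1+\theta)$. So the error is a source of the original kind, with $w$ replaced by $\eta^\ve w$, and this weight again satisfies \eqref{wcond}.

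Iterating and summing asymptotically in $\eta$, we obtain an element of $I_j(w)$ which solves the equation modulo $\cN$. It has zero Cauchy data because $\ind w_1>1$. Finally, $K_j\cN\subset\cN$.
\end{proof}

\begin{proposition}\label{prop-K}
Let $\ind w>-1$ and $F\in\cJ(w)$.

\textup{(a)} If $L_j=\p_t$, then $K_jF\in\cJ(tw)$.

\textup{(b)} If $j\in J$, then $K_jF\in\cJ(t^2(1+\theta_j)^{-1/2}w)$.

\textup{(c)} If $j\in J$, $F$ has no $I_j$-component, and $\ind w>m_j-l_j/2$, then $K_jF\in\cJ(t^2(1+\theta_j)^{-2}w)$.

In each case the only component that $K_jF$ can have, besides those of $F$ and one in $\cN$, is the resonant one.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem-ell} to the nonresonant components. The functions it provides lie in the asserted spaces, and they have zero data because $\ind w>-1$. The errors lie in $I_{j'}((1+\theta_{j'})^{-M}w)$ for every $M$, since the rapid decay absorbs the factor $(1+\theta_i)^\kappa$.

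In case (a), what remains lies in $I_0(w)$, and we integrate its amplitude in $t$. In case (b), use Lemma \ref{lem-hyp} with $c=\frac12$ and $w_1=t^2(1+\theta_j)^\kappa w$. In case (c), use it with $c=2$ and $w_1=t^2w$.
\end{proof}

\section{Conormal spaces and commutator relations}\label{sec3}

\subsection{The cusps}

Fix $j\in J$ and put $\tilde z=z/r_j$. By \eqref{phase}, there is $C_0$ such that
\begin{equation}\label{nonstat}
|\nabla_\zeta\Phi_j^\pm|\ge c(|z|+r_j)\quad\text{unless }C_0^{-1}\le|\tilde z|\le C_0.
\end{equation}
Let $E_y$ be the ellipsoid on which the norm $h_j((y,0),\cdot)$ equals $1$, and let $h^*_{j,y}$ be the dual norm. Write $\zeta=\mu\omega/r_j$ with $\mu>0$ and $\omega\in E_y$. In the annulus of \eqref{nonstat},
\[
\Phi_j^-=\mu\,(\tilde z\cdot\omega-1+O(t)).
\]
Here $O(t)$ includes all derivatives along $t\p_t,\p_y,\p_{\tilde z},\p_\omega$. For small $T$, the bracket has exactly two critical points on $E_y$, both nondegenerate. (If $d=1$, they are the two points of $E_y$.) The critical values are
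\[
\psi_j=h_{j,y}^*(\tilde z)-1+O(t),\qquad\psi_j'=-h_{j,y}^*(\tilde z)-1+O(t).
\]
By Hamilton--Jacobi theory, $\nabla_\zeta\Phi_j^-$ is constant along each ray and equals the initial value of $z$. By homogeneity, it vanishes exactly at a critical point with value zero. Hence $\G_j=\{\psi_j=0\}$, and $\G_j$ is characteristic for $L_j$.

Let $U_j=\{|\psi_j|<3\delta\}$. For small $\delta$ and $T$, condition (H) shows that the $U_j$ are disjoint. Moreover, in $U_j$,
\begin{equation}\label{trans}
|t\p_t\psi_j|\ge c,\qquad\big|(t\p_t\psi_j)^2-t^{m_i+2}g_i(t,x,\nabla_x\psi_j)\big|\ge c\quad(i\in J,\ i\ne j).
\end{equation}
Indeed, $t\p_t\psi_j$ is close to $-(l_j+1)$. The term containing $g_i$ is $(l_j+1)^2t^{m_i-m_j}$ times a quantity close to $h_i^2/h_j^2$, evaluated at the critical point.

\subsection{The algebra $\cC$}

Put $\rho=(|z|^2+r_\flat^2)^{1/2}$ and $\Omega=\{0<t\le T,\ \rho>0\}$. In the following definitions, bounded means bounded on bounded sets.

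Let $\cB$ be the algebra of smooth functions on $\Omega$ whose iterated derivatives along $t\p_t,\p_y,\rho\p_z$ are bounded. Let $\cU$ be the $\cB$-module spanned by these vector fields, and let $\cV\subset\cU$ consist of the fields tangent to every $\G_j$. Both modules are closed under brackets. In $U_j$ we can use the coordinates $(t,y,\vartheta,\psi_j)$, $\vartheta=z/|z|$. In these coordinates $\cV$ is spanned by $t\p_t,\p_y,\p_\vartheta,\psi_j\p_{\psi_j}$.

Write $Z^\alpha$ for words in a fixed finite set of generators of $\cV$. Define
\[
\cC=\{u\in C^\infty(\Omega\setminus\G):\ Z^\alpha u\text{ is bounded for all }\alpha\}.
\]
For functions supported in a fixed bounded set, put
\[
\|u\|_{k,M,p}=\sum_{|\alpha|\le k}\|t^{-M}Z^\alpha u\|_{L^p(\Omega\setminus\G)}.
\]
By the chain rule, $\cC$ is closed under composition with smooth functions. If $u,u'\in\cC$ are real, $a\ge0$ and $u-u'\in t^a\cC$, then $f(t,x,u)-f(t,x,u')\in t^a\cC$.

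\begin{lemma}\label{lem-moser}
Let $u\in\cC$ and $v$ be real, with $\|v\|_\infty\le1$. Let $p\ge2$ be an integer. Then
\begin{align*}
\|f(t,x,u+v)-f(t,x,u)\|_{k,M,2}&\le C\|v\|_{k,M,2},\\
\|G\|_{k,M,p}^p&\le C\|G\|_\infty^{p-2}\|G\|_{kp,Mp,2}^2.
\end{align*}
\end{lemma}

\begin{proof}
Cover a bounded part of $\Omega\setminus\G$, with bounded overlap, by cells on which $\cV$ becomes uniformly the module of all vector fields on a unit cube. Near $\G_j$ take unit cubes in $(\log t,y,\vartheta,\log|\psi_j|)$. Elsewhere take boxes with sides comparable to $t$, $1$, $\rho$ in the directions $t$, $y$, $z$. On each cell, $t$ and the density of Lebesgue measure vary by bounded factors. Apply the Moser and Gagliardo--Nirenberg inequalities on the unit cube, and sum.
\end{proof}

\begin{lemma}\label{lem-rep}
\textup{(a)} If $\sum_{\nu\ge0}w(t,2^\nu)\le Ct^a$, then $\cJ(w)\subset t^a\cC$.

\textup{(b)} If $F\in\cC$ has compact support in $x$, then $F\in\cJ(1)$.
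\end{lemma}

\begin{proof}
(a) Decompose the amplitude dyadically, and let $u_\nu$ be the piece with $\lambda\asymp2^\nu$. It suffices to prove $|Z^\alpha u_\nu|\le C_\alpha w(t,2^\nu)$.

Suppose first that the phase is $\Phi_0$, or that it is $\Phi_j^\pm$ and $r_j2^\nu\le C$. Then we may take the phase to be $z\cdot\zeta$, and integration by parts gives
\begin{equation}\label{low}
|(t\p_t)^k\p_y^\alpha\p_z^{\alpha'}u_\nu|\le Cw(t,2^\nu)\,2^{\nu|\alpha'|}(1+2^\nu|z|)^{-M}.
\end{equation}
This suffices, since $\rho\le|z|+C2^{-\nu}$ here.

Now let $r_j2^\nu\ge C$. Outside the annulus in \eqref{nonstat}, integration by parts gains any power of $2^\nu(|z|+r_j)$. Inside it, apply stationary phase on $E_y$ \cite[\S7.7]{Ho}. For $b\in S((1+\theta_j)^\kappa w)$ supported in $\theta_j\ge1$, this gives
\begin{equation}\label{stat}
\int e^{i\Phi_j^-}b\,d\zeta=\int_0^\infty\big(e^{i\mu\psi_j}\beta+e^{i\mu\psi_j'}\beta'\big)d\mu.
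\end{equation}
Here $\beta$ and $\beta'$ are $O(\mu^{-1}w(t,\lambda))$ with $\lambda\asymp\mu/r_j$, together with all derivatives along $\cU$ and $\mu\p_\mu$. The factor $\mu^{-\kappa}$ from stationary phase has cancelled $(1+\theta_j)^\kappa$.

For $u_\nu$, the integral is over $\mu\asymp r_j2^\nu$. If $Z\in\cV$, then $Z\psi_j\in\psi_j\cB$. So $Ze^{i\mu\psi_j}$ is a $\cB$-multiple of $\mu\p_\mu e^{i\mu\psi_j}$, and we integrate by parts in $\mu$. The same applies to $\psi_j'$, which stays away from zero. The phase $\Phi_j^+$ is treated by complex conjugation.

(b) Take the Fourier transform of $\chi(\psi_j/\delta)F$ in $\psi_j$. A dyadic decomposition in $\psi_j$ shows that this function is
\[
\int_\R e^{i\mu\psi_j}\beta_0(t,y,\vartheta,\mu)\,d\mu,
\]
where $\beta_0$ is a symbol of order $-1$, uniformly with respect to $t\p_t,\p_y,\p_\vartheta$.

We represent the part $\mu>0$ by \eqref{stat}, with $b$ independent of $z$. Integration by parts in $\mu$ replaces $\beta$ by its value at $\psi_j=0$, up to terms of lower order. The leading term of that value is
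\[
c(t,y,\vartheta)\,\mu^\kappa r_j^{-d}\,b\big(t,y,\mu\omega(t,y,\vartheta)/r_j\big).
\]
Here $c$ and $1/c$ are bounded with all derivatives, and the critical point $\vartheta\mapsto\omega$ is uniformly a diffeomorphism $S^{d-1}\to E_y$. We can therefore match $\beta_0$ to leading order with some $b\in S((1+\theta_j)^\kappa)$ supported in $\theta_j\ge1$. Repeat this with the lower-order remainder, and sum asymptotically. The part $\mu<0$ is represented in the same way with $\Phi_j^+$.

The resulting element of $I_j((1+\theta_j)^\kappa)$ agrees with $F$ near $\G_j$ modulo $\cB$. Away from $\G_j$ it lies in $\cB$ and decreases rapidly in $z$, by the integrations by parts in (a). After subtracting these elements for all $j$, we are left with $F_0$ satisfying
\[
|(t\p_t)^k\p_y^\alpha\p_z^{\alpha'}F_0|\le C\rho^{-|\alpha'|}(1+|z|)^{-M}.
\]
A dyadic decomposition in $\rho$ shows that the Fourier transform of $F_0$ in $z$ lies in $S((1+\theta_\flat)^{-M})$ for all $M$. Its product with $\chi(\theta_\flat)$ gives an element of $I_0(1)$. The rest vanishes if $r_\flat=0$. Otherwise we give it the phase of a factor with $r_j=r_\flat$.
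\end{proof}

\begin{proposition}\label{prop-gain}
If $a\ge0$ and $F\in t^a\cC$ has compact support in $x$, then $KF\in t^{a+1}\cC$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-rep}(b), $F\in\cJ(t^a)$. For small $\ve>0$ we have $t^2(1+\theta_j)^{-1/2}\le Ct\lambda^{-\ve}$. Since $J\ne\emptyset$, Proposition \ref{prop-K}(a),(b) give $KF\in\cJ(t^{a+1}\lambda^{-\ve})$. Apply Lemma \ref{lem-rep}(a).
\end{proof}

\subsection{Estimates for flat functions}

Fix $R$. Let $\cF$ be the set of $G\in\bigcap_Mt^M\cC$ supported in $\{t\le T/2,\ |x|\le R+1\}$.

\begin{proposition}\label{prop-flat}
For all $k,M$ there are $k',M',C$ such that the following hold for $G\in\cF$. If $L_j=\p_t$ and $1\le p\le\infty$, then
\begin{equation}\label{f0}
\|K_jG\|_{k,M,p}\le C\|G\|_{k,M',p}.
\end{equation}
If $j\in J$, then
\begin{align}
\|K_jG\|_{k+1,M,2}&\le C\|G\|_{k,M',2},\label{f1}\\
\|K_jG\|_{k,M,\infty}&\le C\big(\|G\|_{k',M',2}+\|G\|_{k,M',n+1}\big).\label{f2}
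\end{align}
\end{proposition}

\begin{proof}
Multiply $G$ by factors $1-\chi(\nu s)$, where $s$ runs through $t$, $\rho$ and the $\psi_i$. These factors are bounded in $\cC$ uniformly in $\nu$, and the products converge to $G$ in $L^2$. By Lemma \ref{lem-dual} and lower semicontinuity of the norms, we may thus assume that $G$ is smooth and vanishes near $t=0$. Then the same is true of $v=K_jG$. We call a bound \emph{tempered} if it loses a power of $t$, which may depend on the number of derivatives.

\emph{Step 1: the factor $\p_t$.} By \eqref{trans}, $\cU=\cV+\cB\,t\p_t$. Hence $[t\p_t,Z]\in\cV+\cB\,t\p_t$ for $Z\in\cV$. By induction, $U=(Z^\alpha v)_{|\alpha|\le k}$ satisfies
\[
|t\p_tU|\le C|U|+C\sum_{|\alpha|\le k}|Z^\alpha(tG)|.
\]
Gronwall's and Hardy's inequalities, for fixed $x$, give \eqref{f0}.

\emph{Step 2: removal of the noncharacteristic singularities.} Let $j\in J$. Cut off the parts of $G$ near each $\G_i$, $i\ne j$, by $\chi(\psi_i/\delta)$. If $r_\flat=0$, also cut off the part near $z=0$ by $\chi(|z|/(\delta\min_{i\in J} r_i))$. Decompose these parts dyadically, $t\asymp\tau$, and into a bounded number of charts for each $\tau$.

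In each chart, of unit size and with coordinates $X=(X',X'')$, the relevant piece of $\G$ is $S=\{X'=0\}$. Here $X'=\psi_i$, respectively $X'=z/\min_i r_i(\tau)$. The change of variables and the coefficients of $L_j$ obey tempered bounds. By \eqref{trans}, respectively by the positivity of $g_j$, the principal symbol $p(X,\xi)$ of $L_j$ satisfies
\[
|p(X,\xi',0)|\ge c\,\tau^C|\xi'|^2 .
\]
Let $I^kW^{s,p}$ denote the functions which stay in $W^{s,p}$ under up to $k$ vector fields tangent to $S$. Write $I^kH^s$ when $p=2$. Pseudodifferential operators act on these spaces according to their order, for $1<p<\infty$, because commutation with a vector field preserves the order.

Let $Q$ have the symbol $\pm(1+|p(X,\xi',0)|+|\xi''|^2)^{-1}$, with the sign of $p(X,\xi',0)$. Cut off its kernel so close to the diagonal that all supports below stay in the chart and in $t<T$. The operator $R_0=1-L_jQ$ has order zero, and its principal symbol vanishes at $\xi''=0$. Thus $R_0=\sum R_a\p_{X''_a}+R'$, with $R_a$ and $R'$ of order $-1$. Consequently $R_0$ maps $I^kH^s$ to $I^{k-1}H^{s+1}$.

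For the piece $G'$ of $G$ in the chart, set
\[
v'=Q\sum_{\nu<k}R_0^\nu G',\qquad\text{so that}\qquad L_jv'=G'-R_0^kG'.
\]
Then $v'$ in $I^kH^2$, and $R_0^kG'$ in $H^k$, are bounded by $G'$ in $I^kL^2$. Also, for $k_1\le k$, the norm of $v'$ in $I^{k_1}W^{2,n+1}$ is bounded by that of $G'$ in $I^{k_1}L^{n+1}$. All these bounds are tempered, since they depend polynomially on finitely many symbol seminorms. They can therefore be summed over $\tau$.

We use this construction with $k$ for \eqref{f1}, and with $k'=k+n+1$ in place of $k$ for \eqref{f2}. Since $W^{2,n+1}(\R^{n+1})\subset L^\infty$, the sum of the $v'$ satisfies \eqref{f1} and \eqref{f2}. It remains to estimate $v''=K_jG''$, where $G''$ is the rest of $G$ plus the sum of the $R_0^kG'$.

\emph{Step 3: the characteristic cusp.} Let $\cW$ be the module of vector fields in $\Diff_j^1$ tangent to $\G_j$. It is finitely generated and closed under brackets. Write $W^\alpha$ for words in its generators. On the support of the rest of $G$, the modules $\cV$ and $\cW$ generate each other with tempered coefficients. Together with Step 2, this gives
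\begin{equation}\label{G2}
\sum_{|\alpha|\le k}\|t^{-M}W^\alpha G''\|_{L^2}\le C\|G\|_{k,M',2}.
\end{equation}
In $U_j$, put $X_0=(t\p_t\psi_j)^{-1}t\p_t$. Each component $D_a$ of $D$ differs from $(D_a\psi_j)X_0$ by an element of $\cW$. Thus $t^2L_j=cX_0^2$ modulo $\Diff_j^1\cW+\Diff_j^1$. Since $\G_j$ is characteristic, $c$ is divisible by $\psi_j$, and $\psi_jX_0\in\cW$. Away from $\G_j$, all the $D_a$ belong to $\cW$. Therefore $t^2L_j\in\Diff_j^1\cW+\Diff_j^1$, and
\[
[t^2L_j,\cW]\subset\Diff_j^1\cW+\Diff_j^1.
\]
It follows that $U=(W^\alpha v'')_{|\alpha|\le k}$ solves a system $(t^2L_j-B)U=(W^\alpha(t^2G''))_\alpha$, with $B$ a matrix over $\Diff_j^1$. Lemma \ref{lem-energy} and \eqref{G2} bound $t^{-M}U$ and $t^{-M}DU$ in $L^2$.

Every element of $\cV$ is a combination of elements of $\cW$ with tempered coefficients. This proves \eqref{f1}. For \eqref{f2}, we have at our disposal $n+1$ further derivatives along $\cW$ and one arbitrary derivative. Near $\G_j$ use the embedding $H^1(\R;H^n(\R^n))\subset L^\infty$. Elsewhere use the usual Sobolev embedding.
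\end{proof}

\section{Local existence of solutions}\label{sec4}

We keep the setting \eqref{local} and assume (A). We begin with the linear problem.

\begin{proposition}\label{prop-data}
The problem $Lu=0$, $\p_t^ku(0)=\vp_k$ for $0\le k<N$, has a solution in $\cC$.
\end{proposition}

\begin{proof}
By linearity, let $k!\,\vp$ be the $k$-th datum and let the others vanish. If $k=0$ and $L_1=\p_t$, then $u=\vp$. We exclude this case. As in the proof of Lemma \ref{lem-rep}(b), $\vp=\int e^{iz\cdot\zeta}b(y,\zeta)\,d\zeta$ with $b\in S(1)$.

\emph{Step 1: choice of a frequency cutoff.} Expand $L=\sum_{S\subset J}L^S$. In $L^S$, the $j$-th factor is $-t^{m_j}A_j$ for $j\in S$ and $\p_t^{o_j}$ for $j\notin S$. Define
\[
a_j(S)=\sum_{i\le j,\ i\in S}m_i-\sum_{i\le j,\ i\notin S}o_i,\qquad k_S=-\min_{0\le j\le q}a_j(S).
\]
The integer $k_S\ge0$ does not increase when $S$ is enlarged. We have $k_\emptyset=N$. Moreover, $k_J=1$ if $L_1=\p_t$, and $k_J=0$ otherwise. In particular $k_J\le k$.

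Let $m_*$ be the least of the $m_j$ for which $S_*=\{j\in J:m_j\le m_*\}$ satisfies $k_{S_*}\le k$. Let $l_*,r_*,\theta_*$ correspond to $m_*$. By minimality,
\begin{equation}\label{min}
k_S\le k\quad\Longrightarrow\quad m_j\ge m_*\ \text{ for some }j\in S.
\end{equation}
Set
\[
u^0=t^k\int e^{iz\cdot\zeta}\chi(\theta_*)\,b\,d\zeta.
\]
This function has the required Cauchy data, because $u^0-t^k\vp$ is flat at $t=0$ with values in $\mathcal D'$.

We claim that $u^0\in\cB\subset\cC$. Indeed, $(t\p_t)^a\p_y^\alpha u^0$ is the convolution in $z$ of $\p_y^\alpha\vp$ with a kernel bounded in $L^1$. For $\alpha'\ne0$, summing \eqref{low} over $2^\nu\le C/r_*$ bounds its derivative $\p_z^{\alpha'}$ by $C(|z|+r_*)^{-|\alpha'|}$. It remains to show that $KLu^0\in\cC$, for then $u=u^0-KLu^0$ is the solution.

\emph{Step 2: the source $Lu^0$.} Fix $\ve>0$ with $\ve(l_*+1)<\frac14$. We claim that $Lu^0$ is a finite sum of terms in the spaces
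\begin{equation}\label{source}
I_0\big(t^{s+a_q(S)}\lambda^{2|S|}(1+\theta_*)^{-\ve}\big),\qquad s=\max(k,k_S),\quad S\subset J.
\end{equation}
Consider first the terms of $L^Su^0$ in which $\chi(\theta_*)$ is not differentiated. A factor $t^{m_j}A_j$ raises the order of vanishing at $t=0$ by $m_j$. A factor $\p_t^{o_j}$ lowers it by $o_j$, but not below zero, since all coefficients are smooth. Starting from $k$, we end with the order
\[
\max\Big(k+a_q(S),\ \max_{j}\big(a_q(S)-a_j(S)\big)\Big)=s+a_q(S).
\]
As $\theta_*\le2$ on the support, this gives \eqref{source}.

The other terms are supported in $1\le\theta_*\le2$ and have the weight
\[
t^{k+a_q(S)}\lambda^{2|S|}\asymp t^{k-N}\prod_{j\in S}\theta_j^2.
\]
On this support, $\theta_j\ge1$ for $j\in S_*$ and $\theta_j\le2$ for $j\notin S_*$. So the weight is at most a constant times the one for $S_*$. These terms thus belong to \eqref{source} with $S=S_*$ and $s=k$.

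\emph{Step 3: inversion of the factors.} Fix a term \eqref{source}. For $0\le j\le q$ put
\[
w_j=t^{s+a_j(S)}\lambda^{2\#\{i\in S:\,i\le j\}}(1+\theta_*)^{-\ve}\prod_{i\in S,\ i>j}\Big(\frac{\theta_i}{1+\theta_i}\Big)^2.
\]
Since $s+a_j(S)\ge0$ for all $j$, we have $\ind w_j>-\frac14$. If $j\notin S$, then $w_{j-1}=t^{o_j}w_j$. If $j\in S$, then
\[
w_{j-1}\asymp t^2(1+\theta_j)^{-2}w_j,\qquad\ind w_j-m_j>-\tfrac14\ge-l_j/2.
\]
Our term lies in $\cJ(w_q)$. Apply $K_q,\dots,K_1$ in turn. When $K_j$ is applied, only the indices $0$ and $i>j$ are present. So we may use Proposition \ref{prop-K}(c) for $j\in S$, and (a) or (b) for $j\notin S$. The result lies in $\cJ(w_0)$.

If $s\ge1$, then $t^s\le C(\theta_*/(1+\theta_*))^\ve$, because $\theta_*\ge r_*$. If $s=0$, then \eqref{min} provides $i\in S$ with $\theta_i\le\theta_*$. In both cases
\[
w_0\le C\,\theta_*^\ve(1+\theta_*)^{-2\ve}.
\]
The sum of the right side over $\lambda=2^\nu$ is bounded uniformly in $t$. Lemma \ref{lem-rep}(a) completes the proof.
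\end{proof}

\begin{theorem}\label{thm-local}
For every $R$ there are $\tau>0$ and a real $u\in\cC$ solving \eqref{1-1} in $(0,\tau)\times\{|x|<R\}$.
\end{theorem}

\begin{proof}
Choose a smooth cutoff $\gamma(t,x)$ which equals $1$ for $t\le T/4$, $|x|\le R$, and is supported in $\{t\le T/2,\ |x|\le R+1\}$. Write $f(u)$ for $\gamma f(t,x,u)$.

\emph{Step 1: solution to infinite order.} Let $u_0$ be the solution in Proposition \ref{prop-data}. It is real by uniqueness. Put $u_{\nu+1}=u_0+Kf(u_\nu)$. By Proposition \ref{prop-gain} and induction,
\[
u_{\nu+1}-u_\nu\in t^{\nu+1}\cC.
\]
Asymptotic summation in $t$ gives a real $\tilde u\in\cC$ with $\tilde u-u_\nu\in t^{\nu+1}\cC$ for all $\nu$. Set $\bar u=u_0+Kf(\tilde u)$. Then $\bar u-u_{\nu+1}\in t^{\nu+2}\cC$, so $\bar u-\tilde u\in t^M\cC$ for all $M$. Thus $\bar u\in\cC$ has the prescribed data, and
\[
L\bar u=f(\bar u)-e,\qquad e=f(\bar u)-f(\tilde u)\in\cF.
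\]

\emph{Step 2: the flat correction.} For $\tau\le T/4$ put $e_\tau=\chi(t/\tau)e$. Then $\|e_\tau\|_{k,M,\infty}\le C_{k,M}\tau$. Let
\[
\tilde K=K_1\gamma K_2\gamma\cdots K_q\gamma.
\]
Since $J\ne\emptyset$, Proposition \ref{prop-flat} shows that $\tilde K$ satisfies \eqref{f1} and \eqref{f2}. Here we use that the $L^\infty$ norms control the $L^{n+1}$ norms on bounded sets. Define $v_0=0$ and
\[
v_{\nu+1}=\tilde KG_\nu,\qquad G_\nu=f(\bar u+v_\nu)-f(\bar u)+e_\tau.
\]
By induction, $G_\nu\in\cF$.

Suppose that $\|v_\mu\|_\infty\le1$ for $\mu\le\nu$. The constants below do not depend on $\nu$ or $\tau$. By Lemma \ref{lem-dual},
\[
\|v_{\mu+1}(t)\|_{L^2}\le C\int_0^t\big(\|v_\mu(s)\|_{L^2}+C_M\tau s^M\big)ds\qquad(\mu\le\nu).
\]
Hence $\|v_\mu\|_{0,M,2}\le C_M\tau$ for all $M$ and all $\mu\le\nu+1$. By \eqref{f1} and Lemma \ref{lem-moser},
\[
\|v_{\mu+1}\|_{k+1,M,2}\le C\big(\|v_\mu\|_{k,M',2}+\tau\big).
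\]
Induction on $k$ now gives $\|v_\mu\|_{k,M,2}+\|G_\mu\|_{k,M,2}\le C_{k,M}\tau$ for all $k,M$ and $\mu\le\nu$. Since $\|G_\nu\|_\infty\le C$, estimate \eqref{f2} and Lemma \ref{lem-moser} yield
\begin{equation}\label{sup}
\|v_{\nu+1}\|_{k,M,\infty}\le C_{k,M}\,\tau^{2/(n+1)}.
\end{equation}
Choose $\tau$ so that the right side is at most $1$ for $k=M=0$. Then the induction on $\nu$ closes, and \eqref{sup} holds for all $\nu,k,M$ with this one $\tau$.

By Lemma \ref{lem-dual} again,
\[
\|(v_{\nu+1}-v_\nu)(t)\|_{L^2}\le C\int_0^t\|(v_\nu-v_{\nu-1})(s)\|_{L^2}ds.
\]
So $v_\nu$ converges in $L^\infty_tL^2_x$. The limit $v$ belongs to $\cC$ by \eqref{sup}, and $v=\tilde K(f(\bar u+v)-f(\bar u)+e_\tau)$. For $t<\tau$ and $|x|<R$ all the cutoffs equal $1$. There $u=\bar u+v$ solves \eqref{1-1}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec5}

\begin{proof}
Lemma \ref{lem-dual} and Gronwall's inequality show that bounded solutions are unique in each cone $\{x\in B_t\}$, and hence globally.

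Let $x_0\in Y$. Choose coordinates near $x_0$, independent of $t$, in which $Y=\{z=0\}$. They preserve the form of the factors and condition (H). Compose the coefficients with a smooth map of $\R^n$ into a small closed ball about $x_0$, which is the identity near $x_0$ and has bounded derivatives. Cut off the data and $f$. We are then in the setting \eqref{local}. Near $x_0$ and for small $t$, neither the problem nor $\G$ has changed. Theorem \ref{thm-local} gives a solution of class $\cC$ near $(0,x_0)$.

If $x_0\notin Y$, the localized data are smooth. We argue in the same way, with $Y$ replaced by a point other than $x_0$. This gives a solution all of whose $x$-derivatives are bounded near $(0,x_0)$. Outside the supports of the data and of $f$, zero is a local solution. By compactness and local uniqueness, these solutions fit together on $(0,T)\times\R^n$ for some $T>0$. This proves (i).

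Assertion (iii), and smoothness off $\G$ for $t>0$, follow from the description of $\G$ and $\cV$ in Section \ref{sec3}. For the estimate in (ii), consider a cell from the proof of Lemma \ref{lem-moser}. Its size in the $z$-directions is comparable to $\rho|\psi_j|$ near $\G_j$, and to $\rho$ elsewhere. In either case it is at least a constant times $\dist(x,\G(t))$, and the cell contains a ball in $x$ of comparable radius. Since $u$ is bounded with all derivatives in the coordinates of the cell, the estimate follows.

Finally, near a point $(0,x)$ with $x\notin Y$, all $x$-derivatives of $u$ are bounded. The equation has the form
\[
\p_t^Nu=\sum_{k<N}\p_t^k\big(B_k(t,x,\p_x)u\big)+f(t,x,u),
\]
with smooth coefficients and, locally, smooth data. Integrating it $N$ times in $t$ gains one $t$-derivative. By induction, $u$ is smooth up to $t=0$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec6}

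\begin{proof}
Let $H$ be the Heaviside function. Take $\vp_0$ equal to $H(x_1)$ times a cutoff which is $1$ near the origin, and let the other data vanish. The coefficients are analytic and $t=0$ is noncharacteristic. By Holmgren's theorem \cite[\S8.6]{Ho}, it suffices to find a distribution solution with data $(H(x_1),0,\dots,0)$ which is not bounded in any neighbourhood of the origin.

Let $Q=\p_t^2-t\Delta$ and $r=\frac23t^{3/2}$. Poisson's integral for the Bessel functions gives the solutions
\begin{align*}
v_1&=c_1\int_{-1}^1(1-s^2)^{-5/6}H(x_1+rs)\,ds,\\
v_2&=c_2\,t\int_{-1}^1(1-s^2)^{-1/6}H(x_1+rs)\,ds
\end{align*}
of $Qv=0$ with data $(H,0)$ and $(0,H)$, where $c_1,c_2>0$. Since $Q\p_tv_2=\Delta v_2$, the function $u=2v_1-\p_tv_2$ satisfies $Q^2u=0$. In the sense of distributions,
\[
v_1=H+\tfrac16t^3H''+O(t^6),\qquad v_2=tH+\tfrac1{12}t^4H''+O(t^7).
\]
So $u$ has the data $(H,0,0,0)$. For $|x_1|<r$,
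\[
u=2v_1-\frac{v_2}t+\frac{3c_2}2\,\frac{x_1}r\Big(1-\frac{x_1^2}{r^2}\Big)^{-1/6}.
\]
The first two terms are bounded, and the last is unbounded for every $t>0$.

For $L=\p_t^2-t^2\Delta-5\p_1$ we use Qi's classical example \cite{Qi}. Direct differentiation shows that
\[
u=H(x_1+t^2/2)+2t^2H'(x_1+t^2/2)
\]
solves $Lu=0$ with data $(H,0)$. It contains a Dirac measure for every $t>0$.
\end{proof}

\end{document}
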